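\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\per}{per}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\title{Equidistribution of triangle factors and other spanning subgraphs\\ in a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $p\in(0,1)$. We prove that the number of triangle factors in $G(n,p)$, and more generally the number of $K_r$-factors for any $r\ge3$, is asymptotically uniform modulo every integer $q$. For odd $q$ we prove joint uniformity for a large class of bounded degree graphs, which may be spanning. The class contains the $k$-th power of a Hamilton cycle for every $k\ge2$. The proof replaces the edges at a vertex by linear variables, and unlike the usual decoupling it can be repeated any number of times without loss.
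\end{abstract}

\section{Introduction}
Let $p\in(0,1)$ be fixed, and let $S_H$ be the number of copies of a graph $H$ in the random graph $G(n,p)$. The fine structure of the law of $S_H$ is well understood when $H$ is a fixed connected graph. This paper concerns graphs $H$ that may have as many as $n$ vertices. One consequence of our results is that, for every $q\ge 2$ and every integer $z$,
\begin{equation}\label{eq:tri}
\Pr[\text{the number of triangle factors in }G(n,p)\text{ is }z\bmod q]=\frac1q+o(1)
\end{equation}
as $n\to\infty$ through multiples of $3$.

\subsection{Local limit theorems}
Gilmer and Kopparty~\cite{GK} proved that the triangle count is pointwise Gaussian. Their theorem was extended to cliques by Berkowitz~\cite{Ber}, to all fixed connected graphs by Sah and Sawhney~\cite{SS}, and to joint distributions by Sah, Sawhney and Zhu~\cite{SSZ}. Sparse versions for triangles and cliques appear in~\cite{AM,CHZ}. For several spanning structures, Janson~\cite{Jan} found the limiting distribution at the scale of the standard deviation. Results of that kind do not see the last digits of the count.

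\subsection{Subgraph counts mod $q$}
Uniformity modulo $q$ is the arithmetic part of a local limit law, and for small subgraphs it was proved first. Loebl, Matou\v{s}ek and Pangr\'ac~\cite{LMP} treated triangles. Kolaitis and Kopparty~\cite{KK} proved joint uniformity for any fixed family of connected graphs, and DeMarco, Kahn and Redlich~\cite{DKR} treated sparse random graphs.

For spanning subgraphs, uniformity can fail. The number of spanning trees is a determinant, and Wood~\cite{Wood} showed that a prime $\ell$ divides it with limiting probability greater than $1/\ell$. Modulo $2$, the number of perfect matchings is a Pfaffian. In $G(n,1/2)$, with $n$ even, it is odd with limiting probability $\prod_{j\ge1}(1-2^{1-2j})\approx0.42$.

\subsection{Permanents}
The closest earlier work is on the permanent, which counts weighted perfect matchings in a bipartite graph. Ghasemi, Gross and Kopparty~\cite{GGK} conjectured that the permanent of a uniformly random matrix over a finite field of odd order is asymptotically uniform. Hunter, Kwan and Sauermann~\cite{HKS} made partial progress, and Sun, Yang and Zeng~\cite{SYZ} proved the conjecture. The permanent is linear in each of its independent rows. In contrast, $S_H$ has degree $\Delta(H)$ in the edges at each vertex.

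\subsection{Our result}
Call a vertex of $H$ a \emph{top vertex} if its degree is $\Delta(H)$. Call $H$ \emph{admissible} if it has no isolated vertices and
\begin{itemize}
\item[(A1)] the neighborhood of each top vertex induces a connected graph, and
\item[(A2)] no two top vertices have the same neighborhood.
\end{itemize}
Nothing is assumed about the neighborhoods of the other vertices. Examples include $K_r$-factors, $F$-factors for any admissible $F$, the $k$-th power of a long cycle for $k\ge2$, and the triangular lattice on a large torus.

Theorem~\ref{thm:main} says that the counts of admissible graphs with bounded degree and many top vertices are jointly uniform modulo any odd $q$. Perfect matchings are admissible, so oddness is needed in general. Theorem~\ref{thm:clique} removes it for $K_r$-factors with $r\ge3$, which gives~\eqref{eq:tri}. Both theorems hold even after all but a bounded number of vertices have been revealed. In particular, the residues are asymptotically independent of the normalized edge and triangle counts.

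The proofs for fixed $H$ bound a character sum by a Cauchy--Schwarz step for each group of variables. Each step costs a square root, so this becomes useless once the degree of the polynomial exceeds about $\log n$. Our main observation is that (A1) allows these losses to be absorbed one vertex at a time, so that they never compound.

Several ingredients are borrowed. Lemma~\ref{lem:gip} is the inner product estimate of Babai, Nisan and Szegedy~\cite{BNS}, which is also central in~\cite{KK}. Comparison with lazy random variables is familiar from Kahn, Koml\'os and Szemer\'edi~\cite{KKS}, and discarding lower order terms of multilinear phases from Lovett~\cite{Lov}. Following a nonzero coefficient through an exposure process is the method of Tao and Vu~\cite{TV}, used also in~\cite{HKS}. Theorem~\ref{thm:main} uses the theorem of~\cite{SYZ} as a black box. Theorem~\ref{thm:clique} does not use it.

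Our results fall short of a pointwise limit law for spanning subgraphs, and they give no useful rate of convergence. They also do not cover Hamilton cycles themselves, which violate (A1). We expect the number of Hamilton cycles to be asymptotically uniform modulo every $q$.

\section{Notation and Preliminaries}
Write $e(x)=e^{2\pi ix}$ and $\eta=\min(p,1-p)$. The random graph $G$ has vertex set $[n]$ and edge indicators $x_{uv}$. We view $S_H$ as a multilinear polynomial in these variables, with one monomial for each copy of $H$ in $K_n$. For a vector $y$ and a set $N$ of coordinates, put $y_N=\prod_{a\in N}y_a$. In the first two lemmas, $y$ has independent Bernoulli$(p)$ coordinates and all polynomials are multilinear.

\begin{lemma}\label{lem:gip}
There is $\rho=\rho(p,q,\Delta)\in(0,1)$ with the following property. Let $P$ be a polynomial of degree at most $\Delta$ with coefficients in $\frac1q\Z$. Suppose its degree $\Delta$ part is $\sum_j\alpha_jy_{L_j}$, where the sets $L_j$ are disjoint. Then
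\[|\E e(P(y))|\le\rho^{\,|\{j\,:\,\alpha_j\notin\Z\}|}.\]
\end{lemma}
\begin{proof}
Split the coordinates into $\Delta$ classes, each containing exactly one element of every $L_j$. Apply Cauchy--Schwarz once for each class. A monomial of degree less than $\Delta$ misses some class and cancels. With $y'$ an independent copy of $y$, we get
\[|\E e(P(y))|^{2^\Delta}\le\prod_j\E e\Big(\alpha_j\prod_{a\in L_j}(y_a-y'_a)\Big)=\prod_j\Big(1-(2p(1-p))^\Delta(1-\cos2\pi\alpha_j)\Big).\]
Each factor lies in $[0,1]$, and it is bounded away from $1$ when $\alpha_j\notin\Z$.
\end{proof}

Order monomials first by degree and then lexicographically. The next lemma is a biased form of the footprint bound (see~\cite{GH}).

\begin{lemma}\label{lem:foot}
Let $P_1,\dots,P_j$ be nonzero polynomials over a field. Suppose their leading monomials are $y_{N_1},\dots,y_{N_j}$, where the $N_i$ are disjoint and have size at most $\Delta$. Then
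\[\Pr[P_1(y)=\dots=P_j(y)=0]\le(1-\eta^\Delta)^j.\]
\end{lemma}
\begin{proof}
First let $p=1/2$, and let $V$ be the set of common zeros in the cube. If $N_i\subseteq N$, then the relations $y_{N\setminus N_i}P_i=0$ and $y_a^2=y_a$ express $y_N$ on $V$ in terms of smaller monomials. So the functions on $V$ are spanned by the $y_N$ for which $N$ contains no $N_i$. Comparing dimensions shows that $V$ has density at most $\prod_i(1-2^{-|N_i|})$.

For general $p$, put each coordinate into a random set $A$ independently with probability $2\eta$. Make $y$ uniform on $A$, and give the other coordinates their more likely value. If $N_i\subseteq A$, substituting the coordinates outside $A$ does not change the leading monomial of $P_i$. Hence the probability is at most
\[\E_A\prod_{i\,:\,N_i\subseteq A}(1-2^{-|N_i|})=\prod_i(1-\eta^{|N_i|}).\qedhere\]
\end{proof}

We will twice meet a process that has $\nu$ tasks to complete and $\sigma$ reserves to fall back on.

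\begin{lemma}\label{lem:reserve}
Fix $\kappa\in(0,1)$. A process starts in state $(\nu_0,\sigma_0)$. From a state $(\nu,\sigma)$ with $\nu,\sigma\ge1$, it moves to $(\nu-1,\sigma)$, moves to $(\nu,\sigma-1)$, or fails. Suppose that, given the past, the first outcome has probability at least $1-\kappa^\nu$ and failure has probability at most $\kappa^\sigma$. Then the process reaches a state with $\nu=0$ and $\sigma\ge\sigma_0/2$ with probability $1-o(1)$ as $\sigma_0\to\infty$, uniformly in $\nu_0$.
\end{lemma}
\begin{proof}
Stop the process if $\sigma<\sigma_0/2$. The expected number of steps taken at any given value of $\nu$ is at most $1/(1-\kappa)$. So the expected number of times $\sigma$ drops is at most $\sum_{\nu\ge1}\kappa^\nu/(1-\kappa)=O(1)$. By Markov's inequality, we stop early with probability $O(1/\sigma_0)$. The probability of failure is at most $\sum_{\nu\ge1}\min(\kappa^\nu,\kappa^{\sigma_0/2})/(1-\kappa)=o(1)$.
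\end{proof}

{\bf Lazy variables.} Let $\ell$ be a prime and $\theta\in(0,1)$. A \emph{$\theta$-lazy} variable $z$ is \emph{active} with probability $\theta$, and is then uniform in $\F_\ell$. Otherwise it is $0$. Lazy vectors and matrices have independent lazy entries. For a lazy vector $z$ and any $c_j\in\F_\ell$,
\begin{equation}\label{eq:lazy}
\E e\Big(\sum_jc_jz_j/\ell\Big)=(1-\theta)^{|\{j\,:\,c_j\ne0\}|}.
\end{equation}
Let $\Psi$ be an $\F_\ell$-valued function on the $d$-subsets of the index set of $z$. Define a function on the $(d-1)$-subsets by
\[(z\cdot\Psi)(D)=\sum_{j\notin D}z_j\Psi(D\cup\{j\}).\]
This is Laplace expansion for permanents: if $\Psi(D)$ is the permanent of some rows on the columns outside $D$, then adding the row $z$ replaces $\Psi$ by $z\cdot\Psi$.

\begin{lemma}\label{lem:step}
Suppose $\Psi(D)\ne0$ and $D_0\subseteq D$. The probability that $(z\cdot\Psi)(D\setminus\{j\})=0$ for all $j\in D_0$ is at most $(1-\theta/2)^{|D_0|}$.
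\end{lemma}
\begin{proof}
Condition on $z$ outside $D$. Then $(z\cdot\Psi)(D\setminus\{j\})$ is $z_j\Psi(D)$ plus a constant. Each $z_j$ avoids any given value with probability at least $\theta(1-1/\ell)\ge\theta/2$.
\end{proof}

We quote one theorem.

\begin{theorem}[Sun, Yang and Zeng {\cite[Theorem 1.2]{SYZ}}]\label{thm:syz}
Let $\ell$ be an odd prime, and let $A_s$ be a uniformly random $s\times s$ matrix over $\F_\ell$. As $s\to\infty$, the law of $\per A_s$ converges to the uniform law on $\F_\ell$.
\end{theorem}

\section{Main Result}

\begin{theorem}[Equidistribution for admissible graphs]\label{thm:main}
Fix $p\in(0,1)$, positive integers $k$ and $\Delta_0$, an odd integer $q\ge3$, and $\epsilon>0$. There is $T$ such that the following holds for all $n$. Let $H_1,\dots,H_k$ be pairwise non-isomorphic admissible graphs. Suppose each has at most $n$ vertices, maximum degree at most $\Delta_0$, and at least $T$ top vertices. Then for all integers $z_1,\dots,z_k$ and every event $\cA$ determined by $G[\{1,\dots,n-T\}]$,
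\begin{equation}\label{eq:main}
\Big|\Pr[\cA\text{ and }S_{H_i}\equiv z_i\bmod q\text{ for all }i]-q^{-k}\Pr[\cA]\Big|\le\epsilon.
\end{equation}
\end{theorem}

\begin{theorem}[Equidistribution for clique factors]\label{thm:clique}
Fix $p\in(0,1)$, $r\ge3$, any integer $q\ge2$, and $\epsilon>0$. There is $T$ such that~\eqref{eq:main} holds with $k=1$ whenever $H_1$ is a disjoint union of $m$ copies of $K_r$ and $T\le m\le n/r$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:clique}]
We call the two settings the \emph{odd case} and the \emph{clique case}. Let $(a_1,\dots,a_k)$ be nonzero modulo $q$, and put $F=\frac1q\sum_{i\,:\,a_i\not\equiv0}a_iS_{H_i}$. By Fourier inversion, and after halving $\epsilon$, it is enough to prove
\begin{equation}\label{eq:goal}
|\E[1_\cA\,e(F)]|\le2\epsilon.
\end{equation}

{\bf Passing to a prime.} Let $\Delta$ be the largest maximum degree of a graph occurring in $F$. Let $I$ index the graphs in $F$ that have maximum degree $\Delta$. Some multiple of the vector $(a_i)_{i\in I}$ has prime order $\ell$ modulo $q$. Write this multiple as $(q/\ell)(b_i)_{i\in I}$. The $b_i$ are not all zero modulo $\ell$, and for all integers $c_i$,
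\begin{equation}\label{eq:prime}
\sum_{i\in I}b_ic_i\not\equiv0\bmod\ell\quad\Longrightarrow\quad\sum_{i\in I}a_ic_i\not\equiv0\bmod q.
\end{equation}
Put $f=\sum_{i\in I}b_iS_{H_i}$, regarded as a polynomial over $\F_\ell$. Among the $H_i$ with $i\in I$ and $b_i\not\equiv0\bmod\ell$, let $H$ be one with the fewest edges.

{\bf The template.} We choose a graph $\Lambda$ of bounded size and a partition of its vertex set $B$ into $\Delta$-sets, called \emph{links}. Exactly $t$ of the links are \emph{reserve links}, and each of these is a connected component of $\Lambda$. Here $t$ is a large constant.

In the odd case, take $t$ top vertices of $H$ at pairwise distance at least $4$. Let $\Lambda$ be the graph that $H$ induces on the union of their neighborhoods. These $t$ neighborhoods are the links, and all are reserve links.

In the clique case $\Delta=r-1\ge2$. For constants $K,d\ge2$, take two paths
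\[g_1g_1'g_2g_2'\cdots g_{K-1}'g_K\qquad\text{and}\qquad h_1h_1'h_2h_2'\cdots h_{K-1}'h_K.\]
Join each $g_i$ to $h_i$ by a new path with $2d-1$ edges, and let $O_i$ be the set of the $d$ odd-numbered edges of that path. The resulting graph $\Gamma$ is bipartite and has maximum degree $3$.

A perfect matching of $\Gamma$ uses either all the odd-numbered or all the even-numbered edges of each joining path. The vertices $g_i'$ are matched to exactly $K-1$ of the vertices $g_i$. So the odd-numbered edges are used on exactly one joining path, and this path determines the matching. Thus $\Gamma$ has exactly $K$ perfect matchings $M_1,\dots,M_K$, and
\begin{equation}\label{eq:O}
O_i\subseteq M_i,\qquad O_i\cap M_j=\emptyset\quad(j\ne i).
\end{equation}
Add $t$ isolated edges to $\Gamma$. To obtain $\Lambda$, replace each vertex on one side of the bipartition by a clique of size $\Delta-1$, completely joined to the neighbors of that vertex. The $\Delta$-cliques of $\Lambda$ correspond exactly to the edges of the bipartite graph, and we identify the two. The links are the edges of $M_1$ together with the $t$ isolated edges. The isolated edges are the reserve links.

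{\bf Certificates.} Let $U\subseteq[n]$, and let $E$ be a set of pairs, none contained in $U$. Substitute the values of the edges of $G[U]$ into $f$, and let $c_U(E)\in\F_\ell$ be the coefficient of $x_E$. This is a weighted count of the copies that consist of $E$ together with some edges of $G[U]$. It is unchanged if $E$ is moved by a permutation of $[n]\setminus U$.

Suppose $B$ has been identified with a subset of $U$ so that $G[B]=\Lambda$. A \emph{certificate} at $U$ is a pair $(E,W)$ with $W\subseteq[n]\setminus U$, such that
\begin{itemize}
\item $c_U(E)\ne0$, and
\item the neighborhoods in $E$ of the vertices of $W$ are distinct links, and they include every link that is not a reserve link.
\end{itemize}
We say that the certificate \emph{uses} these links. It is \emph{complete} if $W=[n]\setminus U$.

\begin{lemma}\label{lem:expose}
Let $t$ be large in terms of $p,\Delta,\epsilon$, and let $T$ be large in terms of these and $|B|$. Reveal $G[U]$ for $U=[1],[2],\dots$ in turn. There is a stopping rule which, with probability at least $1-\epsilon$, stops with an induced copy of $\Lambda$ in $G[U]$ and a complete certificate that uses at least $t/2$ reserve links.
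\end{lemma}

Given a complete certificate, let $B'$ be the union of the links it uses. In the odd case, let $\cL$ be the set of these links. In the clique case, let $\cL$ be the set of all $\Delta$-cliques in $\Lambda[B']$. For a map $\lambda:W\to\cL$, let $E_\lambda$ be the edge set that joins each $w\in W$ to all of $\lambda(w)$.

\begin{lemma}\label{lem:linear}
There is $\theta=\theta(p,q,\Delta)\in(0,1)$ with the following property. Given a complete certificate at $U$, let $Z$ be a $\theta$-lazy $W\times\cL$ matrix over $\F_\ell$. Then
\[\big|\E[e(F)\mid G[U]]\big|\le\E_Z e(\Phi(Z)/\ell),\qquad\text{where}\quad\Phi(Z)=\sum_{\lambda:W\to\cL}c_U(E_\lambda)\prod_{w\in W}Z_{w,\lambda(w)}.\]
\end{lemma}

\begin{lemma}\label{lem:odd}
In the odd case, if the certificate uses at least $t/2$ links and $t$ is large in terms of $\theta,\ell,\epsilon$, then $\E e(\Phi(Z)/\ell)\le\epsilon$.
\end{lemma}

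\begin{lemma}\label{lem:even}
In the clique case, there are $K$ and $d$, depending only on $\theta$ and $\epsilon$, for which $\E e(\Phi(Z)/\ell)\le\epsilon$.
\end{lemma}

Choose $K$ and $d$ first, then $t$, and finally $T\ge|B|$. Only finitely many pairs $(\Delta,\ell)$ can occur, so one $T$ serves for all $(a_1,\dots,a_k)$. If the process in Lemma~\ref{lem:expose} succeeds, then $|W|\le T$, so $\cA$ is determined by $G[U]$. In that event the other three lemmas give $|\E[e(F)\mid G[U]]|\le\epsilon$. The process fails with probability at most $\epsilon$, and~\eqref{eq:goal} follows.
\end{proof}

\section{Proof sketch for bounding $|\E e(F)|$}
Take $H$ to be a triangle factor. Suppose we have revealed everything except the edges at a set $W$ of $s$ vertices. Suppose also that we have found an induced matching $u_1v_1,\dots,u_sv_s$ such that the rest of the revealed graph has $c\not\equiv0$ triangle factors modulo $\ell$.

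Consider the edges $y$ from one vertex $w\in W$ to the matching. As a function of $y$, the count is quadratic. The two neighbors of $w$ in a triangle must be adjacent, so the quadratic part has the form $\sum_jc_jy_{u_j}y_{v_j}$. The $c_j$ depend on the other vertices of $W$ in a complicated way, but there are no cross terms. By Lemma~\ref{lem:gip}, the character sum over $y$ is exponentially small in the number of nonzero $c_j$.

By~\eqref{eq:lazy}, this bound is itself a character sum, that of the linear form $\sum_jc_jz_j$ with $z$ lazy. The square roots from Cauchy--Schwarz affect only the laziness $\theta$. We now have an expression of the same kind as before, with one vertex made linear, and we can move on to the next vertex with the same $\theta$. After $s$ steps we are left with $c$ times the permanent of a lazy matrix. For odd $\ell$ this is close to uniform when $s$ is large.

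For $\ell=2$ the permanent is a determinant, which is biased. We then replace the induced matching by the graph $\Gamma$. Its $K$ perfect matchings produce a sum of $K$ determinants, and these become independent after a suitable conditioning.

It remains to find the nonzero coefficient $c$. We follow one nonzero coefficient as the vertices are revealed. Each new vertex has many unfilled positions in $H$ to choose from, so it almost always finds one that keeps the coefficient nonzero. The rare exceptions are placed on reserve links.

\section{Revealing the bulk of the graph}
In this section we prove Lemma~\ref{lem:expose}.

\subsection{The first certificate}
Let $B_1,\dots,B_M$ be the first $M$ consecutive blocks of $|B|$ vertices. Each block induces $\Lambda$, under a fixed labeling, with probability at least $\eta^{|B|^2}$, and these events are independent. Choose $M$ so that some block does so with probability at least $1-\epsilon/2$. Let $B_j$ be the first such block, identify it with $B$, and put $U=B_1\cup\dots\cup B_j$.

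Since $H$ has bounded degree and $T$ is large, $H$ has as many top vertices at pairwise distance at least $4$ as we need. So there is a copy $H^*$ of $H$ in $K_n$ with the following properties.
\begin{itemize}
\item Each link $L$ is the neighborhood of a top vertex $w_L\notin U$.
\item $H^*[B]$ is the disjoint union of the graphs $\Lambda[L]$, over all links $L$.
\item Each vertex of $U\setminus B$ is a top vertex with no neighbor in $U$.
\end{itemize}
Let $E$ be the set of edges of $H^*$ that are not contained in $U$.

Any copy contributing to $c_U(E)$ consists of $E$ and some edges of $G[U]$. The vertices of $U\setminus B$ already have degree $\Delta$ in $E$, so these further edges lie in $\Lambda$. In the odd case $H^*=E\cup\Lambda$. Any other such copy would have fewer edges than $H$, so it has coefficient zero in $f$. In the clique case, each link must be completed to a clique, and this already gives all of $H^*$.

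In both cases $c_U(E)$ equals the coefficient $b_i$ of $H$, which is nonzero. With $W$ the set of the vertices $w_L$, we have a certificate that uses every link.

\subsection{Adding one vertex}
Let $(E,W)$ be a certificate at $U$. Call the vertices outside $U\cup W$ \emph{ordinary}. Let $\nu$ be their number, and let $\sigma$ be the number of reserve links in use. Suppose $\nu\ge1$. Let $v$ be the next vertex to be revealed, and put $y=(x_{va})_{a\in U}$.

For $u\notin U$ and $N\subseteq U$, let $E[u\to N]$ be obtained from $E$ by replacing the edges from $u$ to $U$ with the edges from $u$ to $N$. Define
\[P_u(y)=\sum_{N\subseteq U}c_U(E[u\to N])\,y_N.\]
This polynomial has degree at most $\Delta$. Let $\pi$ exchange $u$ and $v$, and let $E_u$ be $\pi(E)$ with the edges from $v$ to $U$ deleted. By the symmetry of $c_U$,
\[c_{U\cup\{v\}}(E_u)=P_u(y).\]
Suppose $P_u(y)\ne0$, where $u$ is ordinary or is attached to a reserve link. Then $(E_u,\pi(W)\setminus\{v\})$ is a certificate at $U\cup\{v\}$. Its parameters are $(\nu-1,\sigma)$ in the first case and $(\nu,\sigma-1)$ in the second. We use an ordinary $u$ if we can, and otherwise a $u$ attached to a reserve link. If neither is possible, the process fails.

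{\bf Ordinary vertices.} For ordinary $u$, let $N_u$ be its neighborhood in $U$ with respect to $E$. Before revealing $y$, we modify the certificate as follows. If the leading monomial of some such $P_u$ is $y_N$ with $N\ne N_u$, replace $E$ by $E[u\to N]$. The result is still a certificate. This increases $y_{N_u}$ in the monomial order and changes no other $N_{u'}$, so it can happen only finitely often. We may therefore assume that every ordinary $u$ has $y_{N_u}$ as the leading monomial of $P_u$.

Since $c_U(E)\neq0$, the graph $E$ has maximum degree at most $\Delta$. So each $N_u$ meets at most $\Delta(\Delta-1)$ of the others, and at least $\nu/\Delta^2$ of these sets are pairwise disjoint. By Lemma~\ref{lem:foot},
\[\Pr[P_u(y)=0\text{ for all ordinary }u]\le\kappa^\nu,\qquad\text{where }\kappa=(1-\eta^\Delta)^{1/\Delta^2}.\]

{\bf Reserve links.} Let $R$ be the union of the reserve links in use, and condition on the coordinates of $y$ outside $R$. Let $w\in W$ be attached to the reserve link $L$. Suppose $N\subseteq R$ has size $\Delta$ and $c_U(E[w\to N])\ne0$. Then $w$ is a top vertex with neighborhood $N$ in a copy of an admissible graph, and the edges of this copy inside $N$ belong to $\Lambda$. By (A1), $N$ is connected in $\Lambda$, so it is a reserve link. By (A2), it is not the link of another vertex of $W$. Hence $N=L$.

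It follows that, after the conditioning, the leading monomial of $P_w$ is $y_L$. By Lemma~\ref{lem:foot}, the process fails with probability at most $(1-\eta^\Delta)^\sigma\le\kappa^\sigma$.

We can now apply Lemma~\ref{lem:reserve} with $\sigma_0=t$. For large $t$, with probability at least $1-\epsilon/2$, we reach $\nu=0$ with $\sigma\ge t/2$. The certificate is then complete. This proves Lemma~\ref{lem:expose}.

\section{Making the last vertices linear}
In this section we prove Lemma~\ref{lem:linear}. Put $\theta=1-\rho^{1/13}$, with $\rho$ as in Lemma~\ref{lem:gip}.

We first show that if $P$ is a polynomial on $\{0,1\}^{B'}$ of degree at most $\Delta$, with coefficients in $\frac1q\Z$ and with degree $\Delta$ part $\sum_{L\in\cL}\alpha_Ly_L$, then
\begin{equation}\label{eq:dom}
|\E e(P(y))|\le(1-\theta)^{|\{L\in\cL\,:\,\alpha_L\notin\Z\}|}.
\end{equation}
In the odd case the members of $\cL$ are disjoint, and this follows from Lemma~\ref{lem:gip}. In the clique case they are the edges of a graph of maximum degree $3$. In such a graph, each edge is within distance one of at most $12$ others. So at least a $1/13$ fraction of the edges with $\alpha_L\notin\Z$ form an induced matching. The corresponding cliques are disjoint, and their union contains no other member of $\cL$. Condition on the coordinates outside this union and apply Lemma~\ref{lem:gip}.

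Now write $W=\{w_1,\dots,w_s\}$, and let $y^j\in\{0,1\}^{B'}$ record the edges from $w_j$ to $B'$. Condition on all edges other than $y^1,\dots,y^s$. Each count $S_{H_i}$ occurring in $F$ then has the following property.
\begin{itemize}
\item[$(*)$] Every monomial has degree at most $\Delta$ in $y^j$. If the degree is exactly $\Delta$, then $i\in I$ and the part of the monomial in $y^j$ is $y^j_L$ for some $L\in\cL$.
\end{itemize}
Indeed, in such a monomial $w_j$ is a top vertex whose whole neighborhood lies in $B'$. This neighborhood is connected in $\Lambda$ by (A1), and in the clique case it is a clique.

Put $\Phi_0=f$, and define recursively
\[\Phi_j=\sum_{L\in\cL}Z_{w_j,L}\,C_{j,L},\qquad\text{where }C_{j,L}\text{ is the coefficient of }y^j_L\text{ in }\Phi_{j-1}.\]
The coefficient $C_{j,L}$ depends only on $y^{j+1},\dots,y^s$ and the first $j-1$ rows of $Z$. By $(*)$, the polynomial $\Phi_{j-1}$ has degree at most $\Delta$ in $y^j$, and its degree $\Delta$ part is $\sum_LC_{j,L}y^j_L$. Averaging over $y^j$ first, and using~\eqref{eq:dom} and then~\eqref{eq:lazy}, we get
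\[|\E e(\Phi_{j-1}/\ell)|\le\E(1-\theta)^{|\{L\,:\,C_{j,L}\ne0\}|}=\E e(\Phi_j/\ell).\]
By $(*)$ and~\eqref{eq:prime}, the coefficient of $y^1_L$ in $F$ is not an integer whenever $C_{1,L}\ne0$. So the same argument gives $|\E e(F)|\le\E e(\Phi_1/\ell)$. Chaining these inequalities,
\[|\E e(F)|\le\E e(\Phi_s/\ell).\]

Finally, every vertex of $W$ has degree $\Delta$ in $E_\lambda$, so no copy containing $E_\lambda$ has another edge at $W$. Hence the coefficient of $\prod_wZ_{w,\lambda(w)}$ in $\Phi_s$ is $c_U(E_\lambda)$, whatever the values of the conditioned edges at $W$. Thus $\Phi_s=\Phi$, and Lemma~\ref{lem:linear} follows.

\section{Odd $q$}
In this section we prove Lemma~\ref{lem:odd}. Here $\ell$ is odd and $|\cL|=|W|\ge t/2$. By (A2), $c_U(E_\lambda)=0$ unless $\lambda$ is injective. By symmetry, all bijections $\lambda$ have the same coefficient $c=c_U(E)\ne0$. Therefore
\[\Phi(Z)=c\per Z.\]
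It remains to pass from uniform matrices to lazy ones.

Fix $s$ and put $\kappa=1-\theta/2$. Reveal which entries in the first $s$ rows of $Z$ are active. Let $C$ be the set of columns in which all $s$ of these entries are active. As $t\to\infty$ we have $|C|\to\infty$ in probability, so we may assume $|C|\ge2s$.

Reveal the other rows one at a time. Maintain a set $D$ of columns such that the revealed rows have nonzero permanent on the columns outside $D$. Initially $D$ contains all columns. At each step, remove from $D$ a column outside $C$ if this is possible, and otherwise a column of $C$. By Lemma~\ref{lem:step}, we may apply Lemma~\ref{lem:reserve} with $\nu=|D\setminus C|$ and $\sigma=|D\cap C|$. So with probability $1-o(1)$ we reach a set $D\subseteq C$ with $|D|\ge s$. Continue until $|D|=s$. By Lemma~\ref{lem:step}, this last stage fails with probability at most $\sum_{j>s}\kappa^j$.

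Suppose the process succeeds, and let $A$ be the block formed by the first $s$ rows and the columns in $D$. Its entries are active and unrevealed, so $A$ is uniform. Condition on all other entries. Then $c\per Z$ is affine in each row of $A$, and the part that involves all $s$ rows is $c'\per A$ for some $c'\ne0$.

For a uniform row $z$, a linear form $\phi$ and a constant $\beta$,
\[|\E e((\phi(z)+\beta)/\ell)|=1_{\phi=0}=\E e(\phi(z)/\ell).\]
Applying this to each row in turn discards the terms that miss that row. So the conditional character sum has absolute value at most $\E e(c'\per A/\ell)$. Altogether,
\[\E e(\Phi(Z)/\ell)\le\sum_{j>s}\kappa^j+\max_{c'\ne0}\E e(c'\per A_s/\ell)+o(1)\qquad\text{as }t\to\infty.\]
By Theorem~\ref{thm:syz}, the first two terms sum to at most $\epsilon/2$ once $s$ is large. This proves Lemma~\ref{lem:odd}.

\section{Clique factors}
In this section we prove Lemma~\ref{lem:even}. Now $\ell$ may be any prime. Let $J$ be the set of reserve links in use.

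The vertices of $W$ are pairwise non-adjacent in $E_\lambda$, so they lie in different cliques of any copy counted by $c_U(E_\lambda)$. Hence $c_U(E_\lambda)=0$ unless the sets $\lambda(w)$ are disjoint. Since $|B'|=\Delta|W|$, these sets then partition $B'$, so they form $M_i\cup J$ for some $i$. In that case $c_U(E_\lambda)$ is $b_1$ times the number of ways to choose $m-|W|$ disjoint copies of $K_r$ in $G[U\setminus B']$. This does not depend on $\lambda$, so it equals $c=c_U(E)\ne0$. Therefore
\[\Phi(Z)=c\sum_{i=1}^K\per Z[W,M_i\cup J].\]

Reveal all columns of $Z$ outside $O_1\cup\dots\cup O_K$. By~\eqref{eq:O}, the $i$-th permanent now depends only on the columns in $O_i$. So the conditional expectation of $e(\Phi(Z)/\ell)$ is a product $\beta_1\cdots\beta_K$, where
\[\beta_i=\E e\big(c\per Z[W,M_i\cup J]/\ell\big)\]
and the average is over the columns in $O_i$. Each permanent is linear in any one of these columns, so $0\le\beta_i\le1$ by~\eqref{eq:lazy}.

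For $D\subseteq W$ of size $d$, let $\Psi_i(D)$ be the permanent on the rows $W\setminus D$ and the columns $(M_i\cup J)\setminus O_i$. Put $\kappa=1-\theta/2$. Applying Lemma~\ref{lem:step} to these columns one at a time gives
\[\Pr[\Psi_i\text{ is identically zero}]\le\sum_{j>d}\kappa^j.\]

Suppose $\Psi_i$ is not identically zero, and reveal all but one of the $d$ columns in $O_i$. By Lemma~\ref{lem:step}, with probability at least $\prod_{j=2}^d(1-\kappa^j)$ the permanent is a nonzero linear form in the last column. In that event the average over the last column is at most $1-\theta$, by~\eqref{eq:lazy}. Hence
\[\beta_i\le1-\delta,\qquad\text{where }\delta=\theta\prod_{j\ge2}(1-\kappa^j)>0.\]
Combining the two estimates,
\[\E e(\Phi(Z)/\ell)\le(1-\delta)^K+K\sum_{j>d}\kappa^j.\]
Neither $\delta$ nor $\kappa$ depends on $K$ or $d$. Choose $K$ so that the first term is at most $\epsilon/2$, and then $d$ so that the second is too. This proves Lemma~\ref{lem:even}.

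\end{document}
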